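\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[title]{appendix}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Diffusion processes on narrow tubes: a short proof of convergence in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider reflected Brownian motion in a domain made of thin tubes around the edges of a graph and small balls around its vertices.
Hsu proved, in dimensions two and three, that the projected process converges to a diffusion on the graph whose vertices are instantaneous, sticky or absorbing, according to the sizes of the balls.
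We give a short proof of this theorem, including the uniformity in the starting point, which works in every dimension $d\geq 2$.
It rests on one inequality: up to a small error, functions on the narrow domain satisfy the H\"older estimate that holds for functions of finite energy on an interval.
The inequality follows from the Cauchy--Schwarz inequality and the maximum principle, and no estimate of exit times or exit places is needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
When a particle diffuses through a network of thin channels and small cavities, as molecules do inside a cell, one would like to replace the network by a graph.
Along a channel, the reduced motion is a one dimensional Brownian motion.
The problem is to find the rule that governs it at a junction, and the answer depends on how the volume of the cavity compares with the volume of the channels.

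Let $\Gamma \subset \mathbb{R}^d$ be a finite graph with vertices $O_j$ and straight edges $I_k$.
We surround each edge $I_k$ by a tube of radius $\lambda_k\epsilon$ and each vertex $O_j$ by a ball of radius $\rho_j r_j(\epsilon)$, where $\epsilon \ll r_j(\epsilon) \ll 1$.
Rounding off the corners of the union gives a smooth domain $G_\epsilon$, in which we run the reflected Brownian motion
\begin{equation}\label{sde}
 dZ^\epsilon(t) = \sqrt{2}\,dW(t) + \nu_\epsilon(Z^\epsilon(t))\,d\phi^\epsilon(t), \qquad Z^\epsilon(0)=z\in G_\epsilon,
\end{equation}
driven by a standard Brownian motion $W$, with inward unit normal $\nu_\epsilon$ and boundary local time $\phi^\epsilon$.

Freidlin and Wentzell \cite{FW93} found the limit of the projection of $Z^\epsilon$ onto $\Gamma$ when the radii of the balls are of order $\epsilon$.
For larger balls, Freidlin \cite[Chapter 7]{Fre96} predicted three kinds of behavior at a vertex:
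\begin{itemize}
 \item if $r_j(\epsilon)^d \ll \epsilon^{d-1}$, the limiting process passes through $O_j$ without delay;
 \item if $r_j(\epsilon)^d \sim \epsilon^{d-1}$, it is sticky at $O_j$;
 \item if $r_j(\epsilon)^d \gg \epsilon^{d-1}$, it stays at $O_j$ forever once it arrives there.
\end{itemize}
This was proved by Hsu \cite[Theorem 2.5]{Hsu25} for $d=2,3$.
His proof divides the path into visits to the vertex neighborhoods, and determines the mean duration and the exit edge of a visit uniformly in its starting point.
It uses the narrow escape asymptotics of \cite{CF11}, Harnack inequalities, and the uniform convergence of an embedded Markov chain to its quasi-stationary distribution.
For large balls it also uses an exponential limit law for the exit time.
The first of these ingredients is responsible for the restriction on the dimension, and the case $d\geq4$ is left open in \cite[Section 9]{Hsu25}.

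The purpose of this paper is to give a short proof of Hsu's theorem, valid for all $d \geq 2$; see Theorem \ref{main}.
We start from the observation that a ball of radius comparable to $\epsilon$ can slide through the whole of $G_\epsilon$, and that the average of a function over the sliding ball is a function of one variable.
This leads to the estimate
\begin{equation}\label{intro est}
 \abs{u(z)-u(O_j)} \leq c\,(\abs{z-O_j}+h)^{1/2}\Big(\epsilon^{1-d}\int_{G_\epsilon}\abs{\nabla u}^2\Big)^{1/2} + c\,\epsilon^2 \norm{\Delta u}_\infty, \qquad z\in G_\epsilon,
\end{equation}
for every $u$ with zero normal derivative, where $h$ is the largest diameter of a vertex ball.
Given $f$ in a core of the limiting generator, we lift $f$ to a function on $G_\epsilon$ that is constant on the balls, and correct the lift by solving one resolvent equation.
The gluing conditions and \eqref{intro est} show that the correction has small energy, and then \eqref{intro est} shows that it is uniformly small.
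The generators therefore converge in the uniform norm, and the convergence of the processes follows from the classical Trotter--Kurtz theorem.

Several of these ideas come from earlier work.
The same three regimes appear in the spectral theory of the Neumann Laplacian on thin domains, due to Kuchment and Zeng \cite{KZ03} and Exner and Post \cite{EP05}; see \cite{Post12} and \cite{CEK22} for norm resolvent convergence.
Lifting a function so that it is constant near the vertices, and then comparing energies, is the standard method there.
Those results are formulated in $L^2$, whereas the present problem requires control at every starting point, which is what \eqref{intro est} supplies.
Correcting a test function goes back to Kurtz (see \cite{EK86}).
Showing that the solution of a Poisson or resolvent equation is almost constant on each well is the basis of an approach to metastability developed in \cite{ET16}, \cite{RS18} and \cite{LMS21}.
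Finally, \eqref{intro est} is an approximate form of the inequality that defines the resistance metric \cite{Kig01}, which was used to prove convergence of processes in \cite{Cro18}.
That theory does not apply directly to $G_\epsilon$, where points have zero capacity.

Section \ref{sec prelim} describes the setting and states the theorem.
In Section \ref{sec gen} we approximate the generator, assuming \eqref{intro est}, which is then proved in Section \ref{sec apriori}.
Section \ref{sec conv} deduces the theorem, and Section \ref{sec rem} contains two remarks.
Appendix \ref{app geom} checks that the domains of \cite{Hsu25} are among those considered here.

\section{Notation and preliminaries}\label{sec prelim}
We keep the notation of \cite{Hsu25} where possible. The dimension $d\geq2$ is arbitrary.

\subsection{Asymptotic notation}
All statements concern sufficiently small $\epsilon>0$.
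The letter $c$ denotes a positive constant that does not depend on $\epsilon$ and may change from line to line.
We write $a=O(b)$ if $\abs{a}\leq cb$, $a\ll b$ if $a/b\to0$, and $a\sim b$ if $a/b\to1$ as $\epsilon\to0$.
Balls $B(a,r)$ are closed, $V_n$ is the volume of the unit ball of $\mathbb{R}^n$, and $\norm{\cdot}_\infty$ is the supremum norm.

\subsection{The graph \texorpdfstring{$\Gamma$}{Gamma}}
Let $\Gamma\subset\mathbb{R}^d$ be a finite, simple, connected graph, whose edges $I_k$ are line segments meeting only at common endpoints.
If the vertex $O_j$ is an endpoint of $I_k$, we write $I_k\sim O_j$, and let $e_{j,k}$ be the unit vector directed from $O_j$ into $I_k$.
The shortest path distance $d_\Gamma$ satisfies
\begin{equation}\label{metric}
 \abs{x-x'}\leq d_\Gamma(x,x')\leq c\abs{x-x'},\qquad x,x'\in\Gamma,
\end{equation}
because two distinct edges are either a positive distance apart or meet at a positive angle.

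\subsection{The narrow tube \texorpdfstring{$G_\epsilon$}{G}}\label{sec tube}
Fix constants $\lambda_k,\rho_j>0$ and functions $r_j$ with $\epsilon\ll r_j(\epsilon)\ll1$. Put
\begin{equation*}
 R_j\coloneqq\rho_jr_j(\epsilon),\qquad h\coloneqq 2\max_j R_j,
\end{equation*}
so that $\epsilon\ll h\ll1$. The balls and the tubes are
\begin{equation*}
 \mathcal{E}_j^\epsilon\coloneqq B(O_j,R_j),\qquad
 \Gamma_k^\epsilon\coloneqq\{x+y: x\in I_k,\ y\perp I_k,\ \abs{y}\leq\lambda_k\epsilon\},
\end{equation*}
and $U_\epsilon$ denotes their union.
Since $\epsilon\ll R_j\ll1$, the balls are disjoint, each tube meets only the two balls at its ends, and distinct tubes meet only inside the balls.

\begin{Definition}
A vertex is \emph{small} ($j\in\mathfrak{S}$) if $r_j(\epsilon)^d\ll\epsilon^{d-1}$, \emph{intermediate} ($j\in\mathfrak{M}$) if $r_j(\epsilon)^d\sim\epsilon^{d-1}$, and \emph{large} ($j\in\mathfrak{L}$) if $r_j(\epsilon)^d\gg\epsilon^{d-1}$.
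We assume that every vertex is of one of these types.
\end{Definition}

The set $U_\epsilon$ has corners near the points $z_{j,k}^*\coloneqq O_j+R_je_{j,k}$.
We allow any smoothing with the following properties.
The set $G_\epsilon$ is the closure of a bounded $C^\infty$ domain, and there are constants $\kappa\geq2\max_k\lambda_k$ and $0<\kappa_0\leq\min_k\lambda_k$ such that, with $s\coloneqq\kappa_0\epsilon$:
\begin{itemize}
 \item[(G1)] \textit{Locality:} $U_\epsilon\subset G_\epsilon\subset U_\epsilon\cup\bigcup_{I_k\sim O_j}B(z_{j,k}^*,\kappa\epsilon)$.
 \item[(G2)] \textit{Interior balls:} $G_\epsilon$ is a union of balls of radius $2s$.
 \item[(G3)] \textit{Monotonicity:} if $z\in G_\epsilon\cap B(z_{j,k}^*,2\kappa\epsilon)$, then $z-te_{j,k}\in G_\epsilon$ for $0\leq t\leq R_j$.
\end{itemize}
The domains constructed in \cite{Hsu25} have these properties; see Appendix \ref{app geom}.

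Let $\Pi(z)$ be a point of $\Gamma$ nearest to $z$.
As in \cite{Hsu25}, $\Pi^\epsilon:G_\epsilon\to\Gamma$ is any continuous map such that $d_\Gamma(\Pi^\epsilon(z),O_j)\leq R_j+2\epsilon$ whenever $d_\Gamma(\Pi(z),O_j)\leq R_j+2\epsilon$, and $\Pi^\epsilon(z)=\Pi(z)$ if there is no such $j$.
Besides continuity, we use only the consequence
\begin{equation}\label{proj}
 \abs{\Pi^\epsilon(z)-z}\leq ch,\qquad z\in G_\epsilon.
\end{equation}

We equip $G_\epsilon$ with the measure
\begin{equation*}
 \mu_\epsilon(dz)\coloneqq\frac{dz}{V_{d-1}\epsilon^{d-1}},
\end{equation*}
and write $\norm{\cdot}_2$ for the norm of $L^2(G_\epsilon,\mu_\epsilon)$.
The tube $\Gamma_k^\epsilon$ has mass $\lambda_k^{d-1}$ per unit length, and the mass of a ball satisfies
\begin{equation}\label{mass}
 m_j(\epsilon)\coloneqq\mu_\epsilon(\mathcal{E}_j^\epsilon)\ \longrightarrow\ m_j\coloneqq
 \begin{cases}
  0, & j\in\mathfrak{S},\\
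  \rho_j^dV_d/V_{d-1}, & j\in\mathfrak{M},\\
  \infty, & j\in\mathfrak{L}.
 \end{cases}
\end{equation}

\subsection{Diffusion processes on graphs}\label{sec graph diff}
Consider the functions $f\in C(\Gamma)$ that are $C^2$ on each edge and whose second derivatives along the edges form a continuous function $\bar{L}f$ on $\Gamma$.
Let $\frac{df}{dx_k}(O_j)$ be the derivative of $f$ at $O_j$ in the direction $e_{j,k}$.
The domain $D(\bar{L})$ consists of those $f$ that satisfy the gluing conditions
\begin{subequations}
\begin{alignat}{2}
 \sum_{k:I_k\sim O_j}\lambda_k^{d-1}\frac{df}{dx_k}(O_j)&=m_j\,\bar{L}f(O_j), &\qquad& j\in\mathfrak{S}\cup\mathfrak{M},\label{glu 1}\\
 \bar{L}f(O_j)&=0, && j\in\mathfrak{L}.\label{glu 2}
\end{alignat}
\end{subequations}
These are the three conditions of \cite[Theorem 2.5]{Hsu25}, where both sides of \eqref{glu 1} are divided by $\sum_{k:I_k\sim O_j}\lambda_k^{d-1}$.
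By \cite[Theorem 3.1]{FW93}, $\bar{L}$ generates a Feller semigroup on $C(\Gamma)$, and the associated conservative Markov process $\bar{Z}$ has continuous paths.
We write $\bar{\mathbb{E}}_x$ for the expectation when $\bar{Z}(0)=x$.

Every $f\in D(\bar{L})$ is Lipschitz. Hence
\begin{equation*}
 D_0\coloneqq\{f\in D(\bar{L}):\bar{L}f\text{ is Lipschitz}\}
\end{equation*}
is the image of the Lipschitz functions under $(1-\bar{L})^{-1}$.
Since the Lipschitz functions are dense in $C(\Gamma)$, the set $D_0$ is a core for $\bar{L}$.

\subsection{Diffusion processes on narrow tubes}\label{sec tube diff}
Let $\partial_\nu$ denote the derivative along the inward normal $\nu_\epsilon$, and let
\begin{equation*}
 \mathcal{N}_\epsilon\coloneqq\{u\in C^2(G_\epsilon):\partial_\nu u=0\text{ on }\partial G_\epsilon\}.
\end{equation*}
We need two classical facts about a fixed smooth bounded domain. Neither involves any uniformity in $\epsilon$.
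\begin{enumerate}
 \item The solution $Z^\epsilon$ of \eqref{sde} is a conservative Feller process on $G_\epsilon$ with continuous paths; see \cite{LS84} and \cite[Section 8.1]{EK86}.
 By It\^o's formula, its generator $L_\epsilon$ satisfies $\mathcal{N}_\epsilon\subset D(L_\epsilon)$ and $L_\epsilon=\Delta$ on $\mathcal{N}_\epsilon$.
 \item For every Lipschitz function $q$ on $G_\epsilon$, the equation $w-\Delta w=q$ has a solution $w\in\mathcal{N}_\epsilon$; see \cite[Section 6.7]{GT01}.
 As $w=(1-L_\epsilon)^{-1}q$, we have $\norm{w}_\infty\leq\norm{q}_\infty$.
\end{enumerate}

We write $\mathbb{E}_z$ for the expectation when $Z^\epsilon(0)=z$. The result to be proved is the following.

\begin{Theorem}\label{main}
Let $d\geq2$. As $\epsilon\to0$, the law of $\Pi^\epsilon\circ Z^\epsilon$ on $C([0,\infty);\Gamma)$ converges weakly to that of $\bar{Z}$, uniformly in the starting point.
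That is, for every bounded continuous $\Phi:C([0,\infty);\Gamma)\to\mathbb{R}$,
\begin{equation}\label{main eq}
 \lim_{\epsilon\to0}\sup_{z\in G_\epsilon}\abs{\mathbb{E}_z\Phi(\Pi^\epsilon\circ Z^\epsilon)-\bar{\mathbb{E}}_{\Pi^\epsilon(z)}\Phi(\bar{Z})}=0.
\end{equation}
\end{Theorem}

For $d=2,3$, this is \cite[Theorem 2.5]{Hsu25}. Vertices of all three types may occur in the same graph.

\section{Approximation of the generator}\label{sec gen}
The error in our approximation is
\begin{equation*}
 \eta(\epsilon)\coloneqq\sqrt{h}+\sum_{j\notin\mathfrak{L}}\abs{m_j(\epsilon)-m_j}+\sum_{j\in\mathfrak{L}}m_j(\epsilon)^{-1/2},
\end{equation*}
which tends to zero by \eqref{mass}.

\begin{Proposition}\label{prop gen}
For every $f\in D_0$ there are functions $f_\epsilon\in\mathcal{N}_\epsilon$ and a constant $c$, depending on $f$, such that
\begin{equation*}
 \norm{f_\epsilon-f\circ\Pi^\epsilon}_\infty+\norm{\Delta f_\epsilon-(\bar{L}f)\circ\Pi^\epsilon}_\infty\leq c\,\eta(\epsilon).
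\end{equation*}
\end{Proposition}

The proof uses the uniform continuity estimate announced in the introduction, which is proved in Section \ref{sec apriori}.

\begin{Lemma}\label{lem cont}
There is a constant $c$ such that, for all $u\in\mathcal{N}_\epsilon$, all $z\in G_\epsilon$ and all $j$,
\begin{equation*}
 \abs{u(z)-u(O_j)}\leq c\,(\abs{z-O_j}+h)^{1/2}\norm{\nabla u}_2+c\,\epsilon^2\norm{\Delta u}_\infty.
\end{equation*}
\end{Lemma}

\subsection{Lifting a function from the graph}
For $I_k\sim O_j$, let $x=\langle z-O_j,e_{j,k}\rangle$ be the axial coordinate in the tube $\Gamma_k^\epsilon$.
Define the chamber $\Omega_j$, the collars $C_{j,k}$, and their union $N_j$ by
\begin{equation*}
\begin{gathered}
 \Omega_j\coloneqq\mathcal{E}_j^\epsilon\cup\bigcup_{k:I_k\sim O_j}\Big(\{z\in\Gamma_k^\epsilon:x\leq h\}\cup\big(G_\epsilon\cap B(z_{j,k}^*,\kappa\epsilon)\big)\Big),\\
 C_{j,k}\coloneqq\{z\in\Gamma_k^\epsilon:h<x\leq2h\},\qquad
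 N_j\coloneqq\Omega_j\cup\bigcup_{k:I_k\sim O_j}C_{j,k}.
\end{gathered}
\end{equation*}
By (G1), the part of $G_\epsilon$ outside the chambers consists of disjoint straight cylinders. Moreover,
\begin{equation}\label{sizes}
 N_j\subset B(O_j,3h),\qquad \mu_\epsilon(\Omega_j)=m_j(\epsilon)+O(h),\qquad \mu_\epsilon(C_{j,k})=\lambda_k^{d-1}h.
\end{equation}

Fix a smooth function $\theta:[1,2]\to[0,2]$ with $\theta(t)=0$ near $t=1$ and $\theta(t)=t$ near $t=2$.
Define $P:G_\epsilon\to\Gamma$ by
\begin{equation*}
 P(z)\coloneqq O_j\ \text{ on }\Omega_j,\qquad P(z)\coloneqq O_j+h\,\theta(x/h)\,e_{j,k}\ \text{ on }C_{j,k},
\end{equation*}
and as the orthogonal projection onto $I_k$ on the rest of $\Gamma_k^\epsilon$.
Then $\abs{P(z)-z}\leq ch$.
For $f\in D_0$, put
\begin{equation*}
 F\coloneqq f\circ P,\qquad q\coloneqq\Delta F-(\bar{L}f)\circ P.
\end{equation*}
The function $F$ is constant in a neighborhood of each chamber.
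On each cylinder it depends only on the axial coordinate and has a Lipschitz second derivative.
Thus $F\in\mathcal{N}_\epsilon$, and $q$ is Lipschitz.
By the chain rule,
\begin{equation}\label{q point}
 q=0\ \text{ outside }\bigcup_jN_j,\qquad q=-\bar{L}f(O_j)\ \text{ on }\Omega_j,\qquad \abs{q}\leq\frac{c}{h}\ \text{ on }C_{j,k}.
\end{equation}

Each gluing condition is used exactly once.
First, $\mu_\epsilon(\Omega_j)$ is bounded if $j\notin\mathfrak{L}$, while $q=0$ on $\Omega_j$ if $j\in\mathfrak{L}$, by \eqref{glu 2}.
Hence \eqref{sizes} and \eqref{q point} give
\begin{equation}\label{q L1}
 \int_{N_j}\abs{q}\,d\mu_\epsilon\leq c\qquad\text{for all }j.
\end{equation}
Second, on $C_{j,k}$ we have $\Delta F=\partial_x^2F$, and $\partial_xF$ equals $0$ at $x=h$ and $\frac{df}{dx_k}(O_j)+O(h)$ at $x=2h$.
Therefore, for $j\notin\mathfrak{L}$, \eqref{sizes} and \eqref{glu 1} give
\begin{equation}\label{q mean}
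\begin{aligned}
 \int_{N_j}q\,d\mu_\epsilon&=\sum_{k:I_k\sim O_j}\lambda_k^{d-1}\frac{df}{dx_k}(O_j)-m_j(\epsilon)\,\bar{L}f(O_j)+O(h)\\
 &=(m_j-m_j(\epsilon))\,\bar{L}f(O_j)+O(h)=O(\eta(\epsilon)).
\end{aligned}
\end{equation}

\subsection{Proof of Proposition \ref{prop gen}}
Let $w\in\mathcal{N}_\epsilon$ solve $w-\Delta w=q$, and set $f_\epsilon\coloneqq F+w$. Then
\begin{equation*}
 f_\epsilon=f\circ P+w,\qquad \Delta f_\epsilon=(\bar{L}f)\circ P+w.
\end{equation*}
The functions $f$ and $\bar{L}f$ are Lipschitz, and $\abs{P-\Pi^\epsilon}\leq ch$ by \eqref{proj}.
It is therefore enough to show that $\norm{w}_\infty\leq c\,\eta(\epsilon)$.

Define $A\coloneqq(\norm{w}_2^2+\norm{\nabla w}_2^2+h)^{1/2}$.
Multiplying the equation by $w$ and integrating by parts, we get
\begin{equation}\label{energy}
 A^2=h+\sum_j\int_{N_j}qw\,d\mu_\epsilon.
\end{equation}
By \eqref{q point}, $\norm{\Delta w}_\infty\leq2\norm{q}_\infty\leq c/h$, so that $\epsilon^2\norm{\Delta w}_\infty\leq ch\leq c\sqrt{h}\,A$.
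Lemma \ref{lem cont} now yields, for every $j$,
\begin{equation}\label{osc}
 \sup_{N_j}\abs{w-w(O_j)}\leq c\sqrt{h}\,A,\qquad \sup_{G_\epsilon}\abs{w-w(O_j)}\leq cA.
\end{equation}
Since $\norm{w}_2\leq A$, a set of mass $m>0$ contains a point at which $\abs{w}\leq A/\sqrt{m}$.
We apply this to $G_\epsilon$, whose mass is bounded below, and to the large balls.
Together with \eqref{osc}, it gives
\begin{equation}\label{sup}
 \norm{w}_\infty\leq cA,\qquad\text{and}\qquad \abs{w(O_j)}\leq c\,\eta(\epsilon)A\quad\text{for }j\in\mathfrak{L}.
\end{equation}

By \eqref{q L1} and \eqref{osc},
\begin{equation*}
 \int_{N_j}qw\,d\mu_\epsilon=w(O_j)\int_{N_j}q\,d\mu_\epsilon+O(\sqrt{h}\,A).
\end{equation*}
The product on the right is $O(\eta(\epsilon)A)$ at every vertex.
For $j\notin\mathfrak{L}$, this follows from \eqref{q mean} and the first bound in \eqref{sup}.
For $j\in\mathfrak{L}$, it follows from \eqref{q L1} and the second bound in \eqref{sup}.
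Since also $h\leq\eta(\epsilon)A$, identity \eqref{energy} gives $A^2\leq c\,\eta(\epsilon)A$.
Hence $\norm{w}_\infty\leq cA\leq c\,\eta(\epsilon)$. \qed

\section{A priori estimates}\label{sec apriori}
We prove Lemma \ref{lem cont} first on the set
\begin{equation*}
 K_\epsilon\coloneqq\{a\in G_\epsilon:B(a,s)\subset G_\epsilon\},\qquad s=\kappa_0\epsilon,
\end{equation*}
and then extend it across the remaining boundary layer.
Note that $\Gamma\subset K_\epsilon$, because $s\leq\lambda_k\epsilon$ and $s\ll R_j$.
In this section, the constants do not depend on the functions $u$ and $v$.

\begin{Lemma}\label{lem int}
For all $u\in C^2(G_\epsilon)$, all $a\in K_\epsilon$ and all $j$,
\begin{equation*}
 \abs{u(a)-u(O_j)}\leq c\,(\abs{a-O_j}+h)^{1/2}\norm{\nabla u}_2+c\,\epsilon^2\norm{\Delta u}_\infty.
\end{equation*}
\end{Lemma}

\begin{Lemma}\label{lem bdry}
For all $v\in C^2(G_\epsilon)$,
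\begin{equation*}
 \max_{G_\epsilon}v\leq\max_{K_\epsilon}v+c\,\epsilon\norm{\partial_\nu v}_\infty+c\,\epsilon^2\norm{\Delta v}_\infty.
\end{equation*}
\end{Lemma}

\subsection{A priori estimates: interior points}
\begin{proof}[Proof of Lemma \ref{lem int}]
For $a\in K_\epsilon$, let $\hat{u}(a)$ be the average of $u$ over $B(a,s)$.
The two functions $z\mapsto\pm u(z)+\frac{1}{2d}\norm{\Delta u}_\infty\abs{z-a}^2$ are subharmonic, so the mean value inequality gives
\begin{equation}\label{mean value}
 \abs{u(a)-\hat{u}(a)}\leq s^2\norm{\Delta u}_\infty.
\end{equation}

Suppose that the segment from $b$ to $b+\ell e$ lies in $K_\epsilon$, where $\abs{e}=1$.
A given point belongs to $B(b+te,s)$ only for $t$ in an interval of length at most $2s$.
Thus, by the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{equation}\label{slide}
\begin{aligned}
 \abs{\hat{u}(b+\ell e)-\hat{u}(b)}^2
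 &=\Big(\int_0^\ell\frac{1}{V_ds^d}\int_{B(b+te,s)}\langle\nabla u,e\rangle\,dz\,dt\Big)^2\\
 &\leq\frac{\ell}{V_ds^d}\int_0^\ell\int_{B(b+te,s)}\abs{\nabla u}^2dz\,dt\\
 &\leq\frac{2\ell}{V_ds^{d-1}}\int_{G_\epsilon}\abs{\nabla u}^2dz
 =c\,\ell\,\norm{\nabla u}_2^2.
\end{aligned}
\end{equation}

Next, every $a\in K_\epsilon$ can be joined to $\Gamma$ inside $K_\epsilon$ by at most two segments, of total length $O(h)$. There are two cases.
\begin{itemize}
 \item If $B(a,s)$ meets some $B(z_{j,k}^*,\kappa\epsilon)$, then it lies in $B(z_{j,k}^*,2\kappa\epsilon)$.
 By (G3), the segment from $a$ to $a-R_je_{j,k}$ lies in $K_\epsilon$.
 Its endpoint is within $2\kappa\epsilon\ll R_j$ of $O_j$, and we continue straight to $O_j$.
 \item Otherwise, by (G1), $B(a,s)$ lies in $U_\epsilon$.
 It avoids the openings $\partial\mathcal{E}_j^\epsilon\cap\Gamma_k^\epsilon$, which are contained in the sets $B(z_{j,k}^*,\kappa\epsilon)$.
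 Being connected, it lies in a single ball $\mathcal{E}_j^\epsilon$ or a single tube $\Gamma_k^\epsilon$.
 By convexity, we can move $a$ straight to the center of that ball, or perpendicularly to the axis of that tube.
\end{itemize}
Now let $O_j$ be any vertex, and continue to $O_j$ along a shortest path in $\Gamma\subset K_\epsilon$.
The resulting path from $a$ to $O_j$ consists of a bounded number of segments, and by \eqref{metric} its length is at most $c(\abs{a-O_j}+h)$.
Applying \eqref{slide} to each segment, and \eqref{mean value} at $a$ and at $O_j$, proves the lemma.
\end{proof}

\subsection{A priori estimates: the boundary layer}
\begin{proof}[Proof of Lemma \ref{lem bdry}]
We use the barrier from the proof of Hopf's boundary point lemma \cite[Lemma 3.4]{GT01}, with a movable center.
Let $\psi(\xi)\coloneqq e^{d(4-\abs{\xi}^2)}$. Then $\nabla\psi(\xi)=-2d\,\psi(\xi)\,\xi$, and
\begin{equation}\label{psi}
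 \Delta\psi(\xi)=2d^2(2\abs{\xi}^2-1)\,\psi(\xi)\geq1\qquad\text{for }1\leq\abs{\xi}\leq2.
\end{equation}
Take any $M>s\norm{\partial_\nu v}_\infty+s^2\norm{\Delta v}_\infty$, and let $(z_0,a_0)$ maximize
\begin{equation*}
 \Psi(z,a)\coloneqq v(z)+M\psi\Big(\frac{z-a}{s}\Big)
\end{equation*}
over the compact set of pairs with $z\in G_\epsilon$ and $B(a,2s)\subset G_\epsilon$.
Since $\psi$ is strictly decreasing in $\abs{\xi}$, the point $a_0$ is an admissible center nearest to $z_0$.
By (G2), $\xi_0\coloneqq(z_0-a_0)/s$ therefore satisfies $\abs{\xi_0}\leq2$.

Suppose that $z_0\in\partial G_\epsilon$.
Then $B(a_0,2s)$ touches $\partial G_\epsilon$ from the inside at $z_0$, so $\abs{\xi_0}=2$ and $\nu_\epsilon(z_0)=-\xi_0/2$.
The inward normal derivative of $\Psi(\cdot,a_0)$ at $z_0$ equals $\partial_\nu v(z_0)+4dM/s>0$, which is impossible at a maximum.

Hence $z_0$ is an interior point, and $\Delta v(z_0)+Ms^{-2}\Delta\psi(\xi_0)\leq0$.
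By the choice of $M$, this forces $\Delta\psi(\xi_0)<1$, and so $\abs{\xi_0}<1$ by \eqref{psi}.
It follows that $B(z_0,s)\subset B(a_0,2s)$, so that $z_0\in K_\epsilon$.
As $0<\psi\leq e^{4d}$,
\begin{equation*}
 \max_{G_\epsilon}v\leq\Psi(z_0,a_0)\leq\max_{K_\epsilon}v+e^{4d}M.
\end{equation*}
It remains to let $M$ decrease to $s\norm{\partial_\nu v}_\infty+s^2\norm{\Delta v}_\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{lem cont}}
Let $\varphi(z)\coloneqq(\abs{z-O_j}^2+h^2)^{1/4}$.
This function is comparable to $(\abs{z-O_j}+h)^{1/2}$.
By scaling, $\abs{\nabla\varphi}\leq ch^{-1/2}$ and $\abs{\Delta\varphi}\leq ch^{-3/2}$.
By Lemma \ref{lem int}, there is a constant $c_1$ such that both functions
\begin{equation*}
 v_\pm\coloneqq\pm(u-u(O_j))-c_1\norm{\nabla u}_2\,\varphi
\end{equation*}
are at most $c\,\epsilon^2\norm{\Delta u}_\infty$ on $K_\epsilon$.
Since $\partial_\nu u=0$, Lemma \ref{lem bdry} shows that, on all of $G_\epsilon$,
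\begin{equation*}
 v_\pm\leq c\,\epsilon^2\norm{\Delta u}_\infty+c\,(\epsilon h^{-1/2}+\epsilon^2h^{-3/2})\norm{\nabla u}_2.
\end{equation*}
As $\epsilon\leq h$, the last term is at most $c\sqrt{h}\,\norm{\nabla u}_2$, and the lemma follows. \qed

\section{Convergence of diffusion processes}\label{sec conv}
We use the Trotter--Kurtz theorem in the following form.

\begin{Theorem}\label{kurtz}
Let $Y_n$ and $Y$ be conservative Feller processes with continuous paths on compact metric spaces $S_n$ and $S$, with generators $L_n$ and $L$.
Let $\pi_n:S_n\to S$ be continuous.
Suppose that for every $f$ in a core for $L$ there are $f_n\in D(L_n)$ with
\begin{equation*}
 \norm{f_n-f\circ\pi_n}_\infty+\norm{L_nf_n-(Lf)\circ\pi_n}_\infty\to0.
\end{equation*}
If $\pi_n(Y_n(0))$ converges in law to $Y(0)$, then $\pi_n\circ Y_n$ converges in law to $Y$ in $C([0,\infty);S)$.
\end{Theorem}

This is the combination of \cite[Chapter 1, Theorem 6.1]{EK86}, which gives the convergence of the semigroups, and \cite[Chapter 4, Theorem 2.11]{EK86}, which gives the convergence of the processes in the Skorokhod space.
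On continuous paths, the Skorokhod topology is that of locally uniform convergence.

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{main eq} fails, there are $\epsilon_n\to0$ and $z_n\in G_{\epsilon_n}$ along which the difference in \eqref{main eq} stays away from zero.
Passing to a subsequence, we may assume that $x_n\coloneqq\Pi^{\epsilon_n}(z_n)$ converges to some $x\in\Gamma$.
By Proposition \ref{prop gen}, Theorem \ref{kurtz} applies with $Y_n=Z^{\epsilon_n}$, $\pi_n=\Pi^{\epsilon_n}$, $Y=\bar{Z}$ and the core $D_0$. Hence
\begin{equation*}
 \mathbb{E}_{z_n}\Phi(\Pi^{\epsilon_n}\circ Z^{\epsilon_n})\to\bar{\mathbb{E}}_x\Phi(\bar{Z}).
\end{equation*}
The same theorem applies when $Y_n$ is $\bar{Z}$ started at $x_n$, $\pi_n$ is the identity and $f_n=f$.
It gives $\bar{\mathbb{E}}_{x_n}\Phi(\bar{Z})\to\bar{\mathbb{E}}_x\Phi(\bar{Z})$.
Thus the difference tends to zero, a contradiction.
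\end{proof}

\section{Remarks}\label{sec rem}
The proof gives a rate of convergence for the resolvents.
Let $g$ be Lipschitz on $\Gamma$, let $\lambda>0$, and put $f=(\lambda-\bar{L})^{-1}g\in D_0$.
Proposition \ref{prop gen} gives $(\lambda-L_\epsilon)f_\epsilon=g\circ\Pi^\epsilon+O(\eta(\epsilon))$.
Since $(\lambda-L_\epsilon)^{-1}$ has norm $1/\lambda$,
\begin{equation*}
 \sup_{z\in G_\epsilon}\abs{\mathbb{E}_z\int_0^\infty e^{-\lambda t}g(\Pi^\epsilon(Z^\epsilon(t)))\,dt-\bar{\mathbb{E}}_{\Pi^\epsilon(z)}\int_0^\infty e^{-\lambda t}g(\bar{Z}(t))\,dt}\leq c\,\eta(\epsilon),
\end{equation*}
where $c$ depends on $g$ and $\lambda$. We do not claim that this rate is sharp.

The paper \cite{Hsu25} also determines the mean exit time from a vertex neighborhood, and the limiting law of the exit time from a large ball.
We neither use nor reprove these results.
For large balls they describe time scales that diverge as $\epsilon\to0$, which Theorem \ref{main} does not see; such time scales are studied further in \cite{Hsu25b} and \cite{Car26}.

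\begin{appendices}

\section{Verification of (G1)--(G3)}\label{app geom}
We recall how the corners are smoothed in \cite[Section 2.3]{Hsu25}.
Fix $I_k\sim O_j$ and write $z=z_{j,k}^*+\epsilon(xe_{j,k}+y)$ with $y\perp e_{j,k}$.
On bounded sets of the coordinates $(x,y)$, the sphere $\partial\mathcal{E}_j^\epsilon$ is the graph
\begin{equation*}
 x=\sigma_\epsilon(\abs{y})\coloneqq\sqrt{(R_j/\epsilon)^2-\abs{y}^2}-R_j/\epsilon,
\end{equation*}
which converges smoothly to $\{x=0\}$.
On such sets, $\partial G_\epsilon$ is a smooth hypersurface $\Sigma_\epsilon$ made of three pieces:
\begin{itemize}
 \item the wall $\{x\geq\frac14,\ \abs{y}=\lambda_k\}$ of the tube;
 \item the graph $\{x=\chi(\abs{y})\sigma_\epsilon(\abs{y}),\ \abs{y}\geq\frac32\lambda_k\}$, where $\chi$ is a fixed smooth cutoff, equal to $0$ near $\frac32\lambda_k$ and to $1$ on $[\frac52\lambda_k,\infty)$;
 \item a compact hypersurface of revolution $\gamma^{j,k}$, independent of $\epsilon$, which joins the first two pieces.
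\end{itemize}
The construction only enlarges $U_\epsilon$, and does so inside $B(z_{j,k}^*,(5\lambda_k+3)\epsilon)$.
It also requires that a line parallel to the $x$-axis with $\abs{y}>\lambda_k$ meet $\Sigma_\epsilon$ at most once.
In particular, (G1) holds with $\kappa=5\max_k\lambda_k+3$.

For (G2), note that near the compact set $\gamma^{j,k}$ the rescaled domain is smooth and independent of $\epsilon$, and that the graph piece converges in $C^2$ to a part of a hyperplane.
Every other point of $\partial G_\epsilon$ lies on the boundary of a ball $\mathcal{E}_j^\epsilon\subset G_\epsilon$, or on the wall of a tube $\Gamma_k^\epsilon\subset G_\epsilon$ at a distance much larger than $\epsilon$ from its ends.
Hence, if $\kappa_0$ is small enough, $B(p+2s\nu_\epsilon(p),2s)\subset G_\epsilon$ for every $p\in\partial G_\epsilon$.
A point $z\in G_\epsilon$ within distance $2s$ of the boundary belongs to this ball when $p$ is a boundary point nearest to $z$.
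For every other $z\in G_\epsilon$ we have $B(z,2s)\subset G_\epsilon$. This proves (G2).

For (G3), let $z\in G_\epsilon\cap B(z_{j,k}^*,2\kappa\epsilon)$, and consider the segment from $z$ to the point $z-R_je_{j,k}\in\mathcal{E}_j^\epsilon$.
If $\abs{y}\leq\lambda_k$, it lies in $\Gamma_k^\epsilon\cup\mathcal{E}_j^\epsilon$.
If $\abs{y}>\lambda_k$, it meets $\partial G_\epsilon$ at most once, because its part with $x\leq-1$ is interior to $\mathcal{E}_j^\epsilon$, and the rest meets $\Sigma_\epsilon$ at most once.
Both endpoints are in $G_\epsilon$, so a point of the segment outside $G_\epsilon$ would have a boundary point on each side of it.
The segment therefore lies in $G_\epsilon$.

\end{appendices}

\begin{thebibliography}{99}

\bibitem{Car26}
L.~Carillo,
{\em Narrow escape problems beyond spherical holes: slits and tubes}, arXiv:2610.26514.

\bibitem{CF11}
X.~Chen, A.~Friedman,
{\em Asymptotic analysis for the narrow escape problem}, SIAM Journal on Mathematical Analysis 43 (2011), pp. 2542--2563.

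\bibitem{CEK22}
K.~D.~Cherednichenko, Yu.~Yu.~Ershova, A.~V.~Kiselev,
{\em Norm-resolvent convergence for Neumann Laplacians on manifolds thinning to graphs}, arXiv:2205.04397.

\bibitem{Cro18}
D.~A.~Croydon,
{\em Scaling limits of stochastic processes associated with resistance forms}, Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques 54 (2018), pp. 1939--1968.

\bibitem{EK86}
S.~N.~Ethier, T.~G.~Kurtz,
{\sc Markov processes: characterization and convergence}, Wiley, New York, 1986.

\bibitem{ET16}
L.~C.~Evans, P.~R.~Tabrizian,
{\em Asymptotics for scaled Kramers--Smoluchowski equations}, SIAM Journal on Mathematical Analysis 48 (2016), pp. 2944--2961.

\bibitem{EP05}
P.~Exner, O.~Post,
{\em Convergence of spectra of graph-like thin manifolds}, Journal of Geometry and Physics 54 (2005), pp. 77--115.

\bibitem{Fre96}
M.~I.~Freidlin,
{\sc Markov processes and differential equations: asymptotic problems}, Birkh\"auser, Basel, 1996.

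\bibitem{FW93}
M.~I.~Freidlin, A.~D.~Wentzell,
{\em Diffusion processes on graphs and the averaging principle}, Annals of Probability 21 (1993), pp. 2215--2245.

\bibitem{GT01}
D.~Gilbarg, N.~S.~Trudinger,
{\sc Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Hsu25}
W.-T.~Hsu,
{\em Asymptotic analysis on narrow tubes: narrow escape problems and diffusion processes}, arXiv:2508.15060.

\bibitem{Hsu25b}
W.-T.~Hsu,
{\em Metastability of diffusion processes in narrow tubes}, arXiv:2511.21548.

\bibitem{Kig01}
J.~Kigami,
{\sc Analysis on fractals}, Cambridge University Press, 2001.

\bibitem{KZ03}
P.~Kuchment, H.~Zeng,
{\em Asymptotics of spectra of Neumann Laplacians in thin domains}, Contemporary Mathematics 327 (2003), pp. 199--213.

\bibitem{LMS21}
C.~Landim, D.~Marcondes, I.~Seo,
{\em A resolvent approach to metastability}, arXiv:2102.00998.

\bibitem{LS84}
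P.-L.~Lions, A.-S.~Sznitman,
{\em Stochastic differential equations with reflecting boundary conditions}, Communications on Pure and Applied Mathematics 37 (1984), pp. 511--537.

\bibitem{Post12}
O.~Post,
{\sc Spectral analysis on graph-like spaces}, Springer, Berlin, 2012.

\bibitem{RS18}
F.~Rezakhanlou, I.~Seo,
{\em Scaling limit of small random perturbation of dynamical systems}, arXiv:1812.02069.

\end{thebibliography}
\end{document}
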